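# Bosons with contact interactions in three dimensions: uniform stability without a four-body force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferretti and Teta constructed a semibounded Hamiltonian for $N$ bosons with contact interactions by adding a three-body and a four-body repulsion to the two-body boundary condition. Their three-body coupling must exceed a threshold that tends to $2$ as $N\to\infty$, and their energy bound is of order $-N^4$. They expected the four-body term to be necessary. We show that three-body coupling $1$ suffices for every $N$, with no four-body term. For nonnegative cutoff functions the energy is then at least $-CN$, and with any positive four-body coupling it is bounded below independently of $N$. Once the four-body coupling exceeds a universal constant, the three-body threshold is exactly $4/3-\sqrt3/\pi$ for every $N$.

## 1. Model and results

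### 1.1 The model

Let $N\ge3$ and $H_0=-\Delta$ on $\mathbb R^{3N}$. For a pair $\sigma=\{i,j\}$ put
$$r_\sigma=r_{ij}=|x_i-x_j|,\qquad \delta_\sigma=\delta(x_i-x_j),\qquad \pi_\sigma=\{x_i=x_j\},$$
and let $\Sigma=\bigcup_{\sigma\ne\nu}\pi_\sigma\cap\pi_\nu$. On $\pi_\sigma$ we use the coordinates $z=(x_i+x_j)/2$ and $(x_k)_{k\notin\sigma}$, with their Lebesgue measure. We study the boundary condition
$$\psi=\frac{\xi_\sigma}{r_\sigma}+\alpha\,\xi_\sigma+o(1)\qquad(r_\sigma\to0),\tag{1}$$
where, on $\pi_\sigma$,
$$\alpha=\alpha_0+\gamma\sum_{k\notin\sigma}\frac{\theta(|x_k-z|)}{|x_k-z|}+\kappa\sum_{\nu\cap\sigma=\emptyset}\frac{\theta(r_\nu)}{r_\nu}.$$
Here $\alpha_0,\gamma,\kappa\in\mathbb R$, and $\theta$ is a real bounded measurable function with $|\theta(r)-1|\le r/b$ for some $b>0$. The three-body coupling is $\gamma$ and the four-body coupling is $\kappa$.

Charges $\xi=(\xi_\sigma)$ belong to $\mathfrak h^s=\bigoplus_\sigma H^s(\pi_\sigma)$. For a function $V$ on the planes write $V[\xi]=\sum_\sigma\int_{\pi_\sigma}V|\xi_\sigma|^2$. Let $\tau:H^2\to\mathfrak h^0$ be the trace. For $\lambda>0$ put $G^\lambda=8\pi\big(\tau(H_0+\lambda)^{-1}\big)^*$, so that
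$$G^\lambda\xi=\sum_\sigma G^\lambda_\sigma\xi_\sigma,\qquad G^\lambda_\sigma\xi_\sigma=8\pi(H_0+\lambda)^{-1}(\xi_\sigma\delta_\sigma).$$
Let $E_\lambda$ be the Fourier multiplier $\big(p_z^2/4+(P^2+\lambda)/2\big)^{1/2}$ on $\pi_\sigma$, where $P=(p_k)_{k\notin\sigma}$. With $\tilde\xi_\sigma(p)=\hat\xi_\sigma(p_i+p_j,P)$, define
$$O^\lambda[\xi]=\frac1{\pi^2}\sum_{\sigma\neq\nu}\int\frac{\overline{\tilde\xi_\sigma}\,\tilde\xi_\nu}{|p|^2+\lambda}\,dp,\qquad \Phi^\lambda[\xi]=\langle\xi,E_\lambda\xi\rangle-O^\lambda[\xi]+\alpha[\xi].$$
The energy form is
$$Q[\psi]=\|\nabla w\|^2+\lambda\|w\|^2-\lambda\|\psi\|^2+8\pi\Phi^\lambda[\xi]$$
on $\mathcal D=\{\psi=w+G^\lambda\xi:\ w\in H^1,\ \xi\in\mathfrak h^{1/2}\}$. It does not depend on $\lambda$.

In the theorems, $Q$ and $\Phi^\lambda$ are restricted to permutation symmetric functions and charges. For $\kappa=\gamma/2$, $Q$ is exactly the form of Ferretti and Teta [1].

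### 1.2 Previous results

The three-body term was proposed by Minlos and Faddeev [5]. For $N=3$, Basti, Cacciapuoti, Finco and Teta [2] proved that $Q$ is closed and bounded below if
$$\gamma>\gamma_*:=\frac43-\frac{\sqrt3}{\pi}\approx0.782 .$$
Ferretti and Teta [3] showed that this value is optimal.

For $N\ge4$ the best result I know is [1, Theorem 2.2], reviewed in [8]. It states that $Q$ is closed and bounded below if
$$\kappa=\frac\gamma2,\qquad \gamma>2-\frac1{\pi(N-2)\left(\frac1{\sqrt3}+\frac{N-3}8\right)} .$$
This threshold is about $1.773$ for $N=4$ and increases to $2$. The accompanying lower bound is of order $-N^4$. Dirichlet forms give better bounds when $(\gamma,\kappa)=(2,1)$ and $\theta$ is special. For example, $\theta=e^{-mr}$ and $\alpha_0=-m$ give the bound $-2m^2$; see [4] and [1, Section 5].

In [1, Remark 3.2] the authors argue heuristically that the four-body term is necessary for stability, at least for large $N$, and ask for a proof.

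### 1.3 New results

Put $\kappa_0=1050$.

**Theorem A (stability).** *Let $N\geq 3$.*

*(a) If $\gamma\ge1$ and $\kappa\ge0$, then $Q$ is bounded below and closable.*

*(b) If $\kappa>0$ and $\gamma>1-(1-\gamma_*)\min\{1,\kappa/\kappa_0\}$, then $Q$ is bounded below and closed. This includes the ranges $\{\gamma\ge1,\ \kappa>0\}$ and $\{\gamma>\gamma_*,\ \kappa\ge\kappa_0\}$.*

*(c) In either case, for large $\lambda$ the closure of $\Phi^\lambda$ defines a self-adjoint operator $\Gamma^\lambda\ge1$. The self-adjoint operator $H$ of the closure of $Q$ is given by*
$$D(H)=\{\varphi+G^\lambda\xi:\ \varphi\in H^2_{\rm sym},\ \xi\in D(\Gamma^\lambda),\ \Gamma^\lambda\xi=\tau\varphi\},$$
$$(H+\lambda)^{-1}=\big(1+G^\lambda(\Gamma^\lambda)^{-1}\tau\big)(H_0+\lambda)^{-1}.$$
*It agrees with $H_0$ on the symmetric functions in $\ker\tau$. Every $\psi\in D(H)$ satisfies (1) in $L^2_{\rm loc}(\pi_\sigma\setminus\Sigma)$.*

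**Theorem B (energy).** *Let $\gamma\ge1$, $\kappa\ge0$ and $\theta\ge0$.*

*(a) $H\ge-N\max\{14/b,\ 1/b-\alpha_0\}^2$.*

*(b) If $\kappa>0$, then for every $N$*
$$H\ge-\frac{48}{\min\{\kappa,1\}}\,\max\{4/b,\,-\alpha_0\}^2 .$$

*(c) If $\kappa=0$ and $\alpha_0<0$, then $\inf\operatorname{spec}H\le-2\lfloor N/2\rfloor\alpha_0^2$, so the order in (a) is optimal. If also $\gamma\theta(r)\ge e^{\alpha_0r}$, then $H\ge-N\alpha_0^2$, and hence $\inf\operatorname{spec}H=-N\alpha_0^2$ for even $N$.*

**Theorem C (sharpness).**

*(a) If $\gamma<\gamma_*$, then $Q$ is unbounded below for every $N\ge3$ and every $\kappa$.*

*(b) If $\kappa<0$, then $Q$ is unbounded below for every $N\ge4$ and every $\gamma$.*

*(c) If $\kappa=0$, $\gamma\ge1$ and $N\ge4$, then $Q$ is not closed.*

Thus the four-body term is not necessary, contrary to the expectation in [1]. For $\gamma\ge1$ and $N\ge4$ the exact four-body threshold is $\kappa=0$. For $\kappa\ge\kappa_0$ the exact three-body threshold is $\gamma_*$.

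On the line $\kappa=\gamma/2$ of [1], Theorem A covers all $\gamma\ge0.9999$. I do not determine the exact threshold on that line for $N\geq4$; it lies in $[\gamma_*,0.9999]$. The constant $\kappa_0$ is not optimized. In the enlarged parameter range I claim only local $H^1$ regularity of the charges away from $\Sigma$, whereas [1] states global regularity in its range.

The main tool is an exact identity that writes $Q$ as a sum of one-particle point interaction forms (Proposition 2). The idea of freezing all particles but one comes from Dyson's work on hard spheres [6]. The one-particle forms are standard [7]. Point interactions that stay well behaved as their centres merge are studied in [8, 9]. We also use the ground state substitution, as in [4], and IMS localization.

## 2. Preliminaries

Unless stated otherwise, functions and charges need not be symmetric. On $\pi_\sigma$ put
$$U=\sum_{k\notin\sigma}\frac1{|x_k-z|},\qquad W=\sum_{\nu\cap\sigma=\emptyset}\frac1{r_\nu}.$$
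Then $\alpha-\gamma U-\kappa W$ is bounded. We write $Q^0_{\gamma,\kappa}$ for the form with $\alpha=\gamma U+\kappa W$. It is homogeneous under dilations.

**The bound of Ferretti and Teta.** In position space,
$$O^\lambda[\xi]=\sum_{\sigma\ne\nu}\int_{\pi_\sigma}\overline{\xi_\sigma}\,G^\lambda_\nu\xi_\nu .$$
The kernel of $(H_0+\lambda)^{-1}$ is positive and symmetric, and $G_\nu^\lambda1=e^{-\sqrt{\lambda/2}\,r_\nu}/r_\nu$ (see [1, Propositions 3.2 and B.1]). On $\pi_\sigma$ we have $\sum_{\nu\ne\sigma}1/r_\nu=2U+W$, so the Schur test gives
$$|O^\lambda[\xi]|\le(2U+W)[\xi].\tag{2}$$
Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ gives $U+W\le C_NE_\lambda$. Hence $\Phi^\lambda$ is continuous on $\mathfrak h^{1/2}$.

**A core.** A function $\psi\in L^2$ has the form $w+G^\lambda\xi$ with $w\in H^1$ exactly when
$$H_0\psi-8\pi\sum_\sigma\xi_\sigma\delta_\sigma\in H^{-1}.$$
Test functions supported away from finitely many subspaces of codimension at least three are dense in $H^1$. So no nonzero element of $H^{-1}$ is supported in $\bigcup\pi_\sigma$, and $\psi$ determines $\xi$, even for $\xi\in\mathfrak h^0$.

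Let
$$\mathcal C=\Big\{\eta_0+\sum_\sigma\frac{\eta_\sigma}{r_\sigma}:\ \eta_0,\eta_\sigma\in C_c^\infty(\mathbb R^{3N}\setminus\Sigma)\Big\}.$$
The identity
$$H_0(\eta/r_\sigma)=8\pi\eta\,\delta_\sigma-2\operatorname{div}(r_\sigma^{-1}\nabla\eta)+r_\sigma^{-1}\Delta\eta$$
shows that $\mathcal C\subset\mathcal D$, with charges $\eta_\sigma|_{\pi_\sigma}$.

Moreover, $\mathcal C$ is dense in $\mathcal D\cong H^1\oplus\mathfrak h^{1/2}$. To see this, first approximate $\xi$ by an element of $\mathfrak d=\bigoplus_\sigma C_c^\infty(\pi_\sigma\setminus\Sigma)$ and extend its components to functions $\eta_\sigma$. Then approximate the remaining $H^1$ function by $\eta_0$. Averaging over permutations gives the same statement for symmetric functions.

**The three-body result.** We use the results of [2, 3] in the following form.

> **(3B)** For $N=3$, the form $Q^0_{\gamma,0}$ is nonnegative on symmetric functions if and only if $\gamma\ge\gamma_*$.

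Semiboundedness for $\gamma>\gamma_*$ is [2, Theorem 2.3] with $\theta\equiv1$. Dilation turns it into nonnegativity, which passes to $\gamma=\gamma_*$. The converse is [3, Lemmas 3.2 and 3.3]. These papers work in the centre-of-mass frame. Our form is the direct integral, over the total momentum $p_{\rm tot}$, of theirs plus $p_{\rm tot}^2/3$.

## 3. Reduction to one particle

Let $Y=(y_j)$ be finitely many distinct points in $\mathbb R^3$, and let $a_j\in\mathbb R$. For $\mu>0$ put $g_\mu(x)=e^{-\mu|x|}/|x|$. For
$$f=v+\sum_jq_j\,g_\mu(\cdot-y_j),\qquad v\in H^1(\mathbb R^3),\quad q_j\in\mathbb C,$$
define
$$h[f]=\|\nabla v\|^2+\mu^2\|v\|^2-\mu^2\|f\|^2+4\pi\,\mathsf M_\mu[q],\tag{3}$$
$$\mathsf M_\mu[q]=\sum_j(\mu+a_j)|q_j|^2-\sum_{j\ne k}g_\mu(y_j-y_k)\overline{q_j}\,q_k .$$
From $2|q_jq_k|\le|q_j|^2+|q_k|^2$ we get
$$\mathsf M_\mu[q]\ge\sum_j\Big(\mu+a_j-\sum_{k\ne j}g_\mu(y_j-y_k)\Big)|q_j|^2 .\tag{4}$$

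Let $D_\varepsilon=\{x:\operatorname{dist}(x,Y)>\varepsilon\}$ and $S_\varepsilon=\partial D_\varepsilon$. Near $y_j$ write $r=|x-y_j|$.

**Lemma 1.** *(i) One has*
$$h[f]=\lim_{\varepsilon\to0}\Big(\int_{D_\varepsilon}|\nabla f|^2-\frac1\varepsilon\int_{S_\varepsilon}|f|^2\Big)+4\pi\sum_ja_j|q_j|^2.\tag{5}$$
*In particular, $h$ does not depend on $\mu$.*

*(ii) Let $u>0$ be locally $C^{1,1}$ on $\mathbb R^3\setminus Y$. Suppose that $\Delta u/u$ is bounded there, that $\nabla u/u$ is bounded on each $D_\varepsilon$, and that $\partial_ru/u=-1/r+\beta_j+o(1)$ at $y_j$. Then*
$$h[f]=\int u^2\Big|\nabla\frac fu\Big|^2-\int\frac{\Delta u}u|f|^2+4\pi\sum_j(a_j-\beta_j)|q_j|^2 .\tag{6}$$

*Proof.* (i) Put $g=f-v$ and $c_j=-\mu q_j+\sum_{k\ne j}g_\mu(y_j-y_k)q_k$. Near $y_j$,
$$g=q_j/r+c_j+O(r),\qquad \partial_rg+g/r=c_j/r+O(1).$$
Since $\Delta g=\mu^2g$ on $D_\varepsilon$, Green's formula gives
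$$\begin{aligned}\int_{D_\varepsilon}\big(|\nabla f|^2+\mu^2|f|^2\big)-\frac1\varepsilon\int_{S_\varepsilon}|f|^2
={}&\int_{D_\varepsilon}\big(|\nabla v|^2+\mu^2|v|^2\big)-\frac1\varepsilon\int_{S_\varepsilon}|v|^2\\
&-\operatorname{Re}\int_{S_\varepsilon}(2\bar v+\bar g)\Big(\partial_rg+\frac g\varepsilon\Big).\end{aligned}$$
By the trace and Hardy inequalities,
$$\frac1\varepsilon\int_{S_\varepsilon}|v|^2\le C\int_{\mathbb R^3\setminus D_\varepsilon}\big(|\nabla v|^2+r^{-2}|v|^2\big)\to0 .$$
So the boundary terms containing $v$ vanish in the limit. The remaining boundary term tends to $-4\pi\sum_j\overline{q_j}c_j$. This proves (5).

(ii) Integration by parts gives
$$\int_{D_\varepsilon}u^2\Big|\nabla\frac fu\Big|^2=\int_{D_\varepsilon}\Big(|\nabla f|^2+\frac{\Delta u}u|f|^2\Big)+\int_{S_\varepsilon}\frac{\partial_ru}u|f|^2 .$$
Now use (5) and $\int_{|x-y_j|=\varepsilon}|f|^2\to4\pi|q_j|^2$. ∎

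Return to $N$ particles. Fix $i$ and freeze the other positions $Y=(x_j)_{j\ne i}$. For each $j\ne i$, these are precisely our coordinates on $\pi_{ij}$. Let $h_Y$ be the form (3) with centres $y_j=x_j$ and with $a_j$ equal to the value of $\alpha$ on $\pi_{ij}$:
$$a_j=\alpha_0+\gamma\sum_{k\ne j}\frac{\theta(r_{jk})}{r_{jk}}+\kappa\sum_{\substack{k<l\\k,l\ne j}}\frac{\theta(r_{kl})}{r_{kl}} .$$
All indices here label frozen particles. Let $\psi_{i,Y}$ denote $\psi$ as a function of $x_i$.

**Proposition 2 (slicing identity).** *Let $\psi\in\mathcal D$. For almost every $Y$, the function $\psi_{i,Y}$ lies in the domain of $h_Y$, with $q_j=\xi_{ij}(Y)$. Moreover,*
$$Q[\psi]=\sum_{i=1}^N\int h_Y[\psi_{i,Y}]\,dY.\tag{7}$$

*Proof.* Let $\lambda=N\mu^2$ and $\psi=w+G^\lambda\xi$. Put
$$v_i=\psi-\sum_{j\ne i}g_\mu(x_i-x_j)\,\xi_{ij}\big((x_k)_{k\ne i}\big).$$
Write $K_i=p_i^2+\mu^2$ and $K=\sum_iK_i=|p|^2+\lambda$. Let $F_\sigma=\sqrt{2/\pi}\,\tilde\xi_\sigma$, the Fourier transform of $4\pi\xi_\sigma\delta_\sigma$. Then
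$$\hat v_i=\hat w+\sum_\sigma m_{i\sigma}F_\sigma,\qquad m_{i\sigma}=\frac2K-\frac{\mathbf 1_{i\in\sigma}}{K_i}.$$
Direct computation gives
$$\sum_iK_im_{i\sigma}=0,\qquad \sum_iK_im_{i\sigma}m_{i\nu}=\sum_{i\in\sigma\cap\nu}\frac1{K_i}-\frac4K .$$
Therefore, pointwise in $p$,
$$\sum_iK_i|\hat v_i|^2=K|\hat w|^2+\sum_{\sigma,\nu}\Big(\sum_{i\in\sigma\cap\nu}\frac1{K_i}-\frac4K\Big)\overline{F_\sigma}F_\nu .\tag{8}$$

Consider a diagonal term $\sigma=\nu=\{i,j\}$. Its coefficient is nonnegative. Set $p_i=p_z/2+\ell$ and $p_j=p_z/2-\ell$. Then $K=2(\ell^2+E_\lambda^2)$, and $F_\sigma$ does not depend on $\ell$. For fixed $c\in\mathbb R^3$ and $m>0$,
$$\int_{|\ell|<\Lambda}\frac{d\ell}{|\ell+c|^2+m^2}=4\pi\Lambda-2\pi^2m+o(1)\qquad(\Lambda\to\infty).$$
Hence
$$\int\Big(\frac1{K_i}+\frac1{K_j}-\frac4K\Big)d\ell=4\pi^2(E_\lambda-\mu),$$
and the diagonal terms in (8) integrate to $8\pi\langle\xi,(E_\lambda-\mu)\xi\rangle$.

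This computation also bounds each $\|K_i^{1/2}m_{i\sigma}F_\sigma\|$ by $C\|\xi\|_{\mathfrak h^{1/2}}$. So $K_i^{1/2}\hat v_i$ lies in $L^2$ and depends continuously on $(w,\xi)$. In particular $v_i(\cdot,Y)\in H^1(\mathbb R^3)$ for almost every $Y$, which is the first assertion.

For the off-diagonal terms, take Schwartz charges first, so that all integrals converge absolutely. The terms with $4/K$ integrate to $-8\pi O^\lambda[\xi]$. The kernel of $(-\Delta_{x_i}+\mu^2)^{-1}$ is $g_\mu/4\pi$, so the terms with $1/K_i$ integrate to
$$\mathcal X[\xi]=4\pi\sum_i\ \sum_{\substack{j\ne k\\ j,k\neq i}}\int g_\mu(x_j-x_k)\,\overline{\xi_{ij}(Y)}\,\xi_{ik}(Y)\,dY .$$
We obtain
$$\sum_i\int K_i|\hat v_i|^2=\int K|\hat w|^2+8\pi\langle\xi,(E_\lambda-\mu)\xi\rangle-8\pi O^\lambda[\xi]+\mathcal X[\xi].$$
Since $|\mathcal X[\xi]|\le8\pi U[\xi]$, this extends by continuity to all $\xi\in\mathfrak h^{1/2}$. By (3), the right side of (7) equals
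$$\sum_i\int K_i|\hat v_i|^2-\lambda\|\psi\|^2+8\pi(\mu+\alpha)[\xi]-\mathcal X[\xi].$$
The last two displays give (7). ∎

We record three consequences.

First, apply (7) and (4) to $\psi=G^\lambda\xi$, with $\lambda=N\mu^2$. This gives
$$\Phi^\lambda[\xi]\ge\big(\sqrt{\lambda/N}+\alpha-U\big)[\xi].\tag{9}$$
Compared with the bound obtained from (2), the coefficient of $U$ is halved and $W$ has disappeared.

Second, (5) and (7) show that $Q$ is *local*: it is additive on functions with disjoint compact supports.

Third, they give the IMS formula. If $\psi\in\mathcal C$, and finitely many real $J_a\in C^\infty(\mathbb R^{3N}\setminus\Sigma)$ satisfy $\sum J_a^2=1$, then $J_a\psi\in\mathcal C$ and
$$Q[\psi]=\sum_aQ[J_a\psi]-\int\sum_a|\nabla J_a|^2|\psi|^2 .\tag{10}$$

## 4. The lower bounds in Theorem B

Assume $\gamma\ge1$, $\kappa\ge0$ and $\theta\ge0$. We prove the bounds for $Q$; they then pass to its closure.

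### Part (a)

Put $R=b/2$ and $\mu=\max\{14/b,\,1/b-\alpha_0\}$, so that $\mu R\ge7$. By (3) and (7), it suffices to show that $\mathsf M_\mu\ge0$ for every $Y$. Let $n_j=\#\{k\ne j:r_{jk}<R\}$.

For $r<R$, monotonicity of $(1-e^{-\mu r})/r$ gives
$$\frac{\theta(r)-e^{-\mu r}}r\ge\frac{1-e^{-\mu R}}R-\frac1b\ge\frac{0.49}R .$$
Also $\mu+\alpha_0\ge1/b>0.49/R$. Estimating the pairs with $r_{jk}<R$ as in (4), we find
$$\mathsf M_\mu[q]\ge\frac{0.49}R\sum_j(1+n_j)|q_j|^2-\sum_{j,k:\ r_{jk}\ge R}g_\mu(y_j-y_k)|q_j||q_k| .$$

Let $\chi_j$ be the uniform probability density on the ball of radius $R/2$ about $y_j$. The function $g_\mu$ is subharmonic away from the origin. Hence $g_\mu(y_j-y_k)\le\langle\chi_j,g_\mu*\chi_k\rangle$ when $r_{jk}\ge R$. The last sum is therefore at most
$$\|g_\mu\|_1\Big\|\sum_j|q_j|\chi_j\Big\|_2^2\le\frac{4\pi}{\mu^2}\cdot\frac6{\pi R^3}\sum_j(1+n_j)|q_j|^2\le\frac{24}{49R}\sum_j(1+n_j)|q_j|^2 .$$
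Since $24/49<0.49$, we get $\mathsf M_\mu\ge0$. ∎

### Part (b)

Put $R^{-1}=\max\{4/b,-\alpha_0\}$ and $\epsilon=\min\{\kappa,1\}/4$. Define
$$g(r)=\Big(\frac1r-\frac3{2R}+\frac{r^2}{2R^3}\Big)\mathbf 1_{r<R}.$$
On $r>0$ this function is nonnegative and locally $C^{1,1}$, with $\Delta g=3R^{-3}\mathbf 1_{r<R}$. For $r<R$ we have $g(r)\le1/r-1/R$. Since $\theta(r)/r\ge\max\{0,\ 1/r-1/(4R)\}$, it follows that
$$\frac{\theta(r)}r\ge g(r)+\frac1{4R}\mathbf 1_{r<2R}.\tag{11}$$

Let $M(Y)$ be the number of pairs in $Y$ at distance less than $2R$. Apply Lemma 1(ii) with
$$u(x)=\frac\epsilon R\big(1+M(Y)\big)+\sum_jg(|x-y_j|).$$
For this function
$$\beta_j=\frac{\epsilon-3/2}R+\frac\epsilon RM(Y)+\sum_{k\ne j}g(r_{jk}).$$
Every pair in $Y$ occurs in $a_j$, with coefficient $\gamma$ if it contains $j$ and $\kappa$ otherwise. So (11) and $\alpha_0\ge-1/R$ imply $a_j\ge\beta_j$. By (6) and (7),
$$Q[\psi]\ge-\frac3{\epsilon R^2}\int\sum_i\frac{n_i}{1+M_i}\,|\psi|^2 .$$
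Here $n_i=\#\{j\ne i:r_{ij}<R\}$ is counted in the full configuration, and $M_i=M\big((x_j)_{j\ne i}\big)$.

Let $L$ be the number of pairs at distance less than $R$, so that $\sum_in_i=2L$. The $n_i$ neighbours of $x_i$ are at distance less than $2R$ from each other. Thus $n_i\le1+\binom{n_i}2\le1+M_i$, and
$$L\le M_i+n_i\le2(1+M_i).$$
It follows that $\sum_in_i/(1+M_i)\le4$. Hence $Q[\psi]\ge-12\epsilon^{-1}R^{-2}\|\psi\|^2$, which is the claim. ∎

### The lower bound in part (c)

Take $\mu=-\alpha_0$. If $\gamma\theta(r)\ge e^{-\mu r}$, then (4) gives $\mathsf M_\mu\ge0$. So $Q[\psi]\ge-N\alpha_0^2\|\psi\|^2$. ∎

## 5. Reaching the three-body threshold

**Proposition 3.** *For every $N\ge3$, the form $Q^0_{\gamma_*,\kappa_0}$ is nonnegative on symmetric functions.*

For $N=3$ this is (3B), so let $N\ge4$. We will use (3B) where one triple is much tighter than everything else, and the four-body term elsewhere.

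For a triple $T$ define, on $\mathbb R^{3N}\setminus\Sigma$,
$$\rho_T=\Big(\sum_{\sigma\subset T}r_\sigma^2\Big)^{1/2},\qquad\omega_T=\sum_{\sigma\not\subset T}\frac1{r_\sigma},\qquad s_T=\rho_T\,\omega_T\in(0,\infty].$$
Let $\Omega_T=\{s_T<1/4\}$. If $T\ne T'$, some pair in $T'$ is not contained in $T$, so $s_T\ge\rho_T/\rho_{T'}$. Hence $s_Ts_{T'}\ge1$, and the open sets $\Omega_T$ are disjoint.

**Lemma 4 (a Hardy inequality uniform in $N$).** *Let $\gamma_1=1+9\pi/4$. For $\varphi\in\mathcal D$,*
$$\frac98\sum_T\int_{\Omega_T}\frac{|\varphi|^2}{\rho_T^2}\le Q^0_{\gamma_1,0}[\varphi].$$

*Proof.* Fix $i$ and $Y$. Let $A$ be the set of positions $x=x_i$ for which the configuration lies in some $\Omega_T$ with $i\in T$. Put $U_l=\sum_{l'\ne l}1/r_{ll'}$, with indices in $Y$. Decompose $f=\varphi_{i,Y}$ as in (3). By (4),
$$h_Y[f]+\mu^2\|f\|^2\ge\|\nabla v\|^2+9\pi^2\sum_lU_l|q_l|^2 .\tag{12}$$
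Letting $\mu\to0$ shows that $h_Y[f]\geq0$, which is all we need if $A$ is empty.

Otherwise let $x\in A$, with $T=\{i,j,k\}$. Then $r_{jk}\le\rho_T<r_\nu/4$ for every other pair $\nu$ in $Y$. So $\{j,k\}$ is the unique closest pair in $Y$, and $T$ is the same for all $x\in A$.

Since $\rho_T^2\ge2|x-(y_j+y_k)/2|^2$, Hardy's inequality gives
$$\int\frac{|v|^2}{\rho_T^2}\le2\|\nabla v\|^2 .$$
For the centre $y_j$, and likewise for $y_k$,
$$\int\frac{dx}{|x-y_j|^2\rho_T^2}\le\int\frac{dx}{|x|^2(|x|^2+r_{jk}^2)}=\frac{2\pi^2}{r_{jk}}\le2\pi^2U_j .$$

For the other centres put $c=\sum_{l\ne j,k}1/r_{jl}\le\omega_T$. On $A$ we have $|x-y_j|<1/(4c)$, so $\int_A\rho_T^{-2}\le\pi/c$. We also have $|x-y_j|\le|x-y_l|/4$, so $r_{jl}\le\frac54|x-y_l|$. By Cauchy–Schwarz,
$$\int_A\frac1{\rho_T^2}\Big(\sum_{l\ne j,k}\frac{|q_l|}{|x-y_l|}\Big)^2\le\frac\pi c\cdot\frac{25}{16}\,c\sum_{l\ne j,k}\frac{|q_l|^2}{r_{jl}}\le2\pi^2\sum_{l\ne j,k}U_l|q_l|^2 .$$

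Now $|f-v|\le\sum_l|q_l|/|x-y_l|$. Splitting this sum into the three parts just estimated gives
$$\int_A\frac{|f-v|^2}{\rho_T^2}\le6\pi^2\sum_lU_l|q_l|^2 .$$
Using $|f|^2\le\frac43|v|^2+4|f-v|^2$ and (12), we conclude that
$$\int_A\frac{|f|^2}{\rho_T^2}\le\frac83\|\nabla v\|^2+24\pi^2\sum_lU_l|q_l|^2\le\frac83\big(h_Y[f]+\mu^2\|f\|^2\big).$$
Let $\mu\to0$, integrate over $Y$ and sum over $i$. Each triple is counted three times, so (7) gives the lemma. ∎

*Proof of Proposition 3.* By density we may take a symmetric $\psi\in\mathcal C$.

**The partition of unity.** Choose a smooth concave function $\phi$ on $[0,\infty)$ with $\phi(s)=5s$ near $0$ and $\phi(s)=1$ for $s\ge0.24$. Then $\phi(s)\le5s$ and $0\le s\phi'(s)\le\phi(s)$. On $\Omega_T$ set
$$J_T=\frac{1-\phi(s_T)}{1+\phi(s_T)},\qquad J_0=\frac{2\sqrt{\phi(s_T)}}{1+\phi(s_T)} .$$
Put $J_T=0$ outside $\Omega_T$, and $J_0=1$ outside $\bigcup_T\Omega_T$. These functions are smooth off $\Sigma$, and $J_0^2+\sum_TJ_T^2=1$. For every $T$,
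$$J_0^2\le\min\{1,\,20s_T\}.\tag{13}$$

We have $|\nabla\rho_T|=\sqrt3$ and $|\nabla\omega_T|\le\sqrt2\,\omega_T^2$. Hence on $\Omega_T$
$$|\nabla J_0|^2+|\nabla J_T|^2=\frac{J_0^2}4\,|\nabla\log\phi(s_T)|^2\le\frac{J_0^2}4\cdot\frac{(\sqrt3+\sqrt2/4)^2}{\rho_T^2}\le\frac98\,\frac{J_0^2}{\rho_T^2}.$$
By Lemma 4, the localization error in (10) is at most $Q^0_{\gamma_1,0}[J_0\psi]$.

**The pieces $J_T\psi$.** The function $J_T\psi$ is symmetric in the particles of $T$ and has charges only on the planes with $\sigma\subset T$. Apply (7) to $Q^0_{\gamma_*,0}[J_T\psi]$. The terms with $i\notin T$ are Dirichlet integrals, hence nonnegative. In the term with $i\in T=\{i,j,k\}$, only the centres $y_j$ and $y_k$ carry charge, and $a_j,a_k\ge\gamma_*/r_{jk}$.

By (7) for three particles, the sum of these three terms is at least the three-body form $Q^0_{\gamma_*,0}$ of $J_T\psi$, integrated over the remaining positions. So (3B) gives $Q^0_{\gamma_*,0}[J_T\psi]\ge0$.

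**The piece $J_0\psi$.** Formula (10) now yields
$$Q^0_{\gamma_*,0}[\psi]\ge Q^0_{\gamma_*,0}[J_0\psi]-Q^0_{\gamma_1,0}[J_0\psi]=-8\pi(\gamma_1-\gamma_*)\,(J_0^2U)[\xi].$$
At a point of $\pi_\sigma\setminus\Sigma$, let $x_k$ be a particle outside $\sigma$ nearest to $z$. Put $T=\sigma\cup\{k\}$ and $d=|x_k-z|$. For $l\notin T$ we have $r_{kl}\le2|x_l-z|$, so
$$U-\frac1d\le2W,\qquad\omega_T=2\Big(U-\frac1d\Big)+W\le5W,\qquad\rho_T=\sqrt2\,d .$$
By (13), $J_0^2U\le(2+100\sqrt2)W$. Finally,
$$(\gamma_1-\gamma_*)(2+100\sqrt2)<7.29\cdot143.5<\kappa_0 .$$
Thus $Q^0_{\gamma_*,0}[\psi]+8\pi\kappa_0W[\xi]\ge0$. ∎

## 6. Proof of Theorem A

In this section forms are restricted to symmetric functions and charges. Constants may depend on $N$ and the parameters, but not on $\lambda$.

**Lower bounds on $\Phi^\lambda$.** In case (a), inequality (9) gives $\Phi^\lambda\ge\sqrt{\lambda/N}-C$.

For case (b), consider the set of $(\gamma',\kappa')$ such that
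$$E_\lambda-O^\lambda+\gamma'U+\kappa'W\ge0\qquad\text{for all }\lambda>0 .$$
This set is convex. It contains $(1,0)$ by (9). It contains $(\gamma_*,\kappa_0)$ by Proposition 3 applied to $G^\lambda\xi$. Under the hypothesis of (b), it therefore contains a point with $\gamma'<\gamma$ and $\kappa'<\kappa$.

Choose $t\in(0,1)$ so small that $(1-t)\gamma'+2t\le\gamma$ and $(1-t)\kappa'+t\le\kappa$. By (2),
$$\Phi^\lambda\ge t\,(E_\lambda-O^\lambda+2U+W)-C\ge tE_\lambda-C .$$
Since $E_\lambda\ge\sqrt{\lambda/2}$, for large $\lambda$ the form $\Phi^\lambda$ is equivalent to the squared norm of $\mathfrak h^{1/2}$. Hence it is closed.

In either case, fix $\lambda$ so large that $\Phi^\lambda\ge1$. Then $Q\ge-\lambda$.

**The closure.** For $\eta\in\mathfrak d$ we have $\Phi^\lambda[\eta,\xi]=\langle\Gamma_0\eta,\xi\rangle$, where
$$(\Gamma_0\eta)_\sigma=(E_\lambda+\alpha)\eta_\sigma-\sum_{\nu\ne\sigma}(G^\lambda_\nu\eta_\nu)\big|_{\pi_\sigma}.$$
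This function lies in $L^2$. Indeed, $\operatorname{supp}\eta_\nu$ is compact and disjoint from $\pi_\sigma$, so the last terms are bounded and decay exponentially.

The form of the positive symmetric operator $\Gamma_0$ is closable. Since $\mathfrak d$ is dense in $\mathfrak h^{1/2}$, its closure $\overline\Phi{}^\lambda$ is also the closure of $\Phi^\lambda$. Let $\Gamma^\lambda\ge1$ be the associated operator.

By Section 2, the map $(w,\xi)\mapsto w+G^\lambda\xi$ is bounded and injective from the Hilbert space $H^1_{\rm sym}\oplus D(\overline\Phi{}^\lambda)$ into $L^2$. Hence
$$\|\nabla w\|^2+\lambda\|w\|^2+8\pi\overline\Phi{}^\lambda[\xi]$$
is a closed form on its range, and it is the closure of $Q+\lambda$. In particular, $Q$ is closed if and only if $\Phi^\lambda$ is closed. This proves (a) and (b).

**The operator.** The equation $(H+\lambda)(\varphi+G^\lambda\xi)=f$ means that
$$\langle\nabla w',\nabla\varphi\rangle+\lambda\langle w',\varphi\rangle+8\pi\overline\Phi{}^\lambda[\xi',\xi]=\langle w'+G^\lambda\xi',f\rangle$$
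for all $w'$ and $\xi'$. Taking $\xi'=0$ and then $w'=0$ shows that this is equivalent to $\varphi=(H_0+\lambda)^{-1}f$ and $\Gamma^\lambda\xi=\tau\varphi$. This gives the domain, the resolvent and the extension property.

**The boundary condition.** Let $\psi=\varphi+G^\lambda\xi\in D(H)$. Testing $\Gamma^\lambda\xi=\tau\varphi$ against $\mathfrak d$ gives
$$E_\lambda\xi_\sigma=\varphi+\sum_{\nu\ne\sigma}G_\nu^\lambda\xi_\nu-\alpha\xi_\sigma\qquad\text{on }\pi_\sigma\setminus\Sigma,\tag{14}$$
in the sense of distributions. The right side is locally in $L^2$, because $G^\lambda_\nu\xi_\nu$ is smooth off $\pi_\nu$.

Let $\zeta\in C_c^\infty(\pi_\sigma\setminus\Sigma)$. The symbol of $E_\lambda$ is Lipschitz, so $[E_\lambda,\zeta]$ is bounded on $L^2$. Hence $\zeta\xi_\sigma\in H^1$.

A partial Fourier transform gives, at $r_\sigma=r$,
$$G^\lambda_\sigma\xi_\sigma=\frac{e^{-rE_\lambda}\xi_\sigma}r=\frac{\xi_\sigma}r-B_r\xi_\sigma,\qquad B_r=\frac{1-e^{-rE_\lambda}}r .$$
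The symbols of $B_r$ are uniformly Lipschitz and increase to that of $E_\lambda$ as $r\downarrow0$. By dominated convergence in Fourier space, $[B_r,\zeta]\to[E_\lambda,\zeta]$ strongly and $B_r\zeta\xi_\sigma\to E_\lambda\zeta\xi_\sigma$ in $L^2$. So $\zeta B_r\xi_\sigma\to\zeta E_\lambda\xi_\sigma$ in $L^2$.

The traces of $\varphi\in H^2$ on planes parallel to $\pi_\sigma$ vary continuously in $L^2$. Together with (14), this gives $\zeta(\psi-\xi_\sigma/r)\to\zeta\alpha\xi_\sigma$ in $L^2$, which is (1). ∎

## 7. Trial states: Theorem C and the upper bound in Theorem B

Each trial function below has compact support. Each of its permuted copies either equals it or has disjoint support. By locality, the sum of the distinct copies is a symmetric function with the same Rayleigh quotient. So we need not symmetrize.

### Theorem C(a)

Let $\gamma<\gamma_*$. By (3B) and density, there is a normalized symmetric $\varphi$ in the three-particle core with $Q^0_{\gamma,0}[\varphi]<0$. Choose normalized $\zeta_4,\dots,\zeta_N\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with disjoint supports. Put
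$$\psi_n=n^{9/2}\varphi(nx_1,nx_2,nx_3)\prod_{k\ge4}\zeta_k(x_k).$$
For large $n$ this function lies in $\mathcal C$, and its charges have squared norm $O(n)$. On their support, $\alpha$ differs by a bounded function from the term $\gamma/|x_k-z|$ of the remaining particle $k\le3$. By (7),
$$Q[\psi_n]=n^2Q^0_{\gamma,0}[\varphi]+O(n)\to-\infty .\qquad∎$$

### Separated dimers

Let $M=\lfloor N/2\rfloor$. For $1\le a\le M$ put $\sigma_a=\{2a-1,2a\}$ and $r_a=r_{\sigma_a}$. For $m>0$ define
$$\Pi=\prod_{a=1}^M\frac{e^{-mr_a}}{r_a},\qquad F=\prod_{i=1}^N\zeta\Big(\frac{x_i-c_i}L\Big).$$
Here $\zeta\not\equiv0$ is a nonnegative smooth function supported in the unit ball. We take $c_{2a-1}=c_{2a}$ for each $a$. Apart from these coincidences, the balls of radius $L$ about the $c_i$ are at mutual distance at least $d>0$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Set
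$$\chi_n=\prod_{a<a'}\chi\Big(\frac{\log(r_a^2+r_{a'}^2)}n\Big),\qquad\psi_n=\chi_nF\,\Pi .$$
Then $\psi_n\in\mathcal C+H^1\subset\mathcal D$, and $\|\psi_n\|\to\|F\Pi\|>0$. The only nonzero charges are
$$\xi_{n,\sigma_a}=\chi_nF\prod_{a'\ne a}\frac{e^{-mr_{a'}}}{r_{a'}}\qquad\text{on }\pi_{\sigma_a}.$$
They are bounded in $L^2$, uniformly in $n$ and $d$.

Each slice of $\psi_n$ has at most one charged centre. For the paired particles use (6) with that centre alone and $u=g_m$, for which $\Delta u/u=m^2$ and $\beta=-m$. Then (7) gives
$$Q[\psi_n]=\int\Pi^2|\nabla(\chi_nF)|^2-2Mm^2\|\psi_n\|^2+8\pi(\alpha+m)[\xi_n].\tag{15}$$

The weight $\Pi^2$ cancels the radial Jacobians of the relative coordinates. Therefore
$$\int\Pi^2F^2|\nabla\chi_n|^2\le\frac C{n^2}\iint_{e^{-2n}<r^2+r'^2<e^{-n}}\frac{dr\,dr'}{r^2+r'^2}=O(1/n).$$
So the first term of (15) tends to $\int\Pi^2|\nabla F|^2$. On the support of $\xi_{n,\sigma_a}$,
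$$\alpha=\alpha_0+\kappa\sum_{a'\ne a}\frac{\theta(r_{a'})}{r_{a'}}+O(1/d).\tag{16}$$

**The upper bound in Theorem B(c).** Take $\kappa=0$ and $m=-\alpha_0$. By (16), the last term of (15) is $O(1/d)$. Let $n\to\infty$ and then $d\to\infty$. This gives
$$\inf\operatorname{spec}H\le-2M\alpha_0^2+\frac{\int\Pi^2|\nabla F|^2}{\int\Pi^2F^2}.$$
The last quotient is $O(L^{-2})$ as $L\to\infty$. This completes the proof of Theorem B. ∎

**Theorem C(b).** Let $\kappa<0$ and $N\ge4$, so that $M\ge2$. Fix $m$, $L$ and $d$. By (15) and (16),
$$Q[\psi_n]\le C-8\pi|\kappa|\int\frac{|\xi_{n,\sigma_1}|^2}{r_2}.$$
The pointwise limit of the integrand behaves like $r_2^{-3}$ near $r_2=0$, so it is not integrable. By Fatou's lemma, $Q[\psi_n]\to-\infty$. ∎

**Theorem C(c).** Suppose that $Q$ is closed for $\kappa=0$, $\gamma\ge1$ and $N\ge4$. By Section 6, $\Phi^\lambda\ge1$ is then closed on the symmetric part of $\mathfrak h^{1/2}$ for large $\lambda$. The open mapping theorem gives $\Phi^\lambda[\xi]\ge c\|\xi\|^2_{\mathfrak h^{1/2}}$ with $c>0$.

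By Kato's inequality, $\Phi^\lambda$ stays nonnegative when $\kappa=0$ is replaced by a sufficiently small negative number. The corresponding form $Q$ is then bounded below, which contradicts (b). ∎
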